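# Order spectral selectors from a triple intersection lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allais and Arlove proved that a Legendrian isotopy class, or its universal cover, is orderable exactly when it carries spectral selectors. We give a short, self-contained proof. The two substantial properties of the selectors, spectrality and non-degeneracy, both follow from one lemma: three Legendrians for which the triangle inequality is an equality meet a common Reeb trajectory. The lemma is proved with a partition of unity consisting of two functions. We also prove the companion theorem for contactomorphism groups without using a simplicity theorem.

## 1. Statements and earlier work

### Setting

Let $(M,\xi)$ be a connected cooriented contact manifold. Let $\alpha$ be a contact form for $\xi$ whose Reeb flow $\phi_t=\phi_t^\alpha$ is complete. Contact forms and contactomorphisms respect the coorientation. Legendrians are closed and connected. (Connectedness is explicit in [N, Ar] and tacit in [AA]; see Section 7.)

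We write $X$ for one of the following spaces:

- a Legendrian isotopy class $\mathcal L$, or its universal cover $\widetilde{\mathcal L}$, with $M$ not necessarily compact;
- for closed $M$, the identity component $\mathcal G$ of the contactomorphism group, or its universal cover $\widetilde{\mathcal G}$.

Let $\Pi$ be the covering projection, or the identity when $X=\mathcal L$ or $\mathcal G$.

An *isotopy* in $X$ is a path whose projection is given by a smooth family $j_s$ of Legendrian embeddings, or of contactomorphisms. Any two points of $X$ are joined by an isotopy. Its *speed* is its contact Hamiltonian $\alpha(\partial_sj_s)$. An isotopy is *non-negative*, *positive* or *negative* if its speed is so everywhere. A *positive loop* is a positive isotopy with equal endpoints.

Write $x\preceq y$ if a non-negative isotopy leads from $x$ to $y$. This relation is reflexive and transitive. The space $X$ is *orderable* if it is also antisymmetric [EP]. Define

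$$
\ell_+^\alpha(x,y)=\inf\{t: x\preceq\phi_ty\},\qquad
\ell_-^\alpha(x,y)=\sup\{t:\phi_ty\preceq x\}.
$$

In the group case put $c^\alpha_\pm(\psi)=\ell^\alpha_\pm(\psi,\mathrm{id})$. We usually omit $\alpha$.

### The theorems

The following are Theorems 1.1 and 1.2 of [AA].

**Theorem A.** *Let $X=\mathcal L$ or $\widetilde{\mathcal L}$ be orderable. Then $\ell_\pm$ are real-valued, and the following hold for all $x,y,z\in X$.*

1. *Normalization: $\ell_\pm(x,x)=0$ and $\ell_\pm(\phi_tx,y)=t+\ell_\pm(x,y)$.*
2. *Monotonicity: $x\preceq y$ implies $\ell_\pm(x,z)\le\ell_\pm(y,z)$.*
3. *Triangle inequalities: $\ell_+(x,z)\le\ell_+(x,y)+\ell_+(y,z)$ and $\ell_-(x,z)\ge\ell_-(x,y)+\ell_-(y,z)$.*
4. *Duality: $\ell_+(x,y)=-\ell_-(y,x)$.*
5. *Compatibility: $\ell^\alpha_\pm(gx,gy)=\ell_\pm^{g^*\alpha}(x,y)$ for every contactomorphism $g$, acting on universal covers by any lift.*
6. *Non-degeneracy: $\ell_+(x,y)=\ell_-(x,y)=t$ implies $\Pi x=\phi_t\Pi y$.*
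7. *Spectrality: $\Pi x\cap\phi_t\Pi y\ne\emptyset$ for $t=\ell_+(x,y)$ and for $t=\ell_-(x,y)$.*

**Theorem B.** *Let $X=\mathcal G$ or $\widetilde{\mathcal G}$ be orderable. Then $c_\pm$ are real-valued, and the following hold for all $\chi,\psi\in X$.*

1. *$c_\pm(\mathrm{id})=0$ and $c_\pm(\phi_t\psi)=t+c_\pm(\psi)$.*
2. *$\chi\preceq\psi$ implies $c_\pm(\chi)\le c_\pm(\psi)$.*
3. *$c_+(\chi\psi)\le c_+(\chi)+c_+(\psi)$ and $c_-(\chi\psi)\ge c_-(\chi)+c_-(\psi)$.*
4. *$c_+(\psi)=-c_-(\psi^{-1})$.*
5. *$c^\alpha_\pm(g\psi g^{-1})=c^{g^*\alpha}_\pm(\psi)$ for every contactomorphism $g$.*
6. *$c_+(\psi)=c_-(\psi)=t$ implies $\Pi\psi=\phi_t$.*

Antisymmetry forces every non-negative loop to be constant, so an orderable $X$ has no positive loop. This is the only consequence of orderability that we use. We therefore obtain two further results together: the equivalence of orderability with the existence of selectors [AA, Corollary 1.3], and the positive-loop criterion of [EP, CN2].

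**Corollary C.** *For each of the four spaces $X$, the following are equivalent.*

- (a) *$X$ is orderable.*
- (b) *$X$ has no positive loop.*
- (c) *There is a function $\ell:X\times X\to\mathbb R$, non-decreasing in the first variable and zero on the diagonal, such that $\ell(x,y)>0$ whenever $y\preceq x$ and $x\ne y$.*

### Earlier proofs

The content of the theorems lies in A6, A7 and B6.

- Chernov and Nemirovski proved that *disjoint* Legendrians in an orderable class are separated by order intervals [CN3, Proposition 2.8]. Their device, from [CN1, Lemma 2.2], is to move one Legendrian by a contactomorphism supported away from the other.
- Allais and Arlove [AA] prove A7 with this device and isotopy extension. Their proof of A6 is a separate and longer argument. It uses a lemma on concatenating positive and non-negative isotopies, a sign-invariance lemma, and a positivity lemma adapted from the averaging procedure of [EP]. For B6 they extend $c_\pm$ to $C^1$ contactomorphisms and invoke Tsuboi's simplicity theorem [T].
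- Nakamura [N] independently proved the non-degeneracy statements, but not spectrality. For Legendrians he proves a version of Chekanov's dichotomy [Ch], following Rosen and Zhang [RZ], whose method rests on rigid loci and fragmentation.

### What is new

The new ingredient is the following statement, which I have not found in the literature.

**Triple intersection lemma.** *Suppose $X=\mathcal L$ or $\widetilde{\mathcal L}$ has no positive loop. If $\ell_+(x,y)=\ell_+(y,z)=\ell_+(x,z)=0$, then $\Pi x\cap\Pi y\cap\Pi z\ne\emptyset$.*

Any case of equality in the triangle inequality reduces to this one by moving $y$ and $z$ with the Reeb flow. Spectrality is the case $y=z$. Non-degeneracy is the case where $x$ is the 1-jet of a suitable function on $y$.

The resulting proof of Theorem A needs none of the auxiliary results listed above, not even isotopy extension. For B6, a first-order computation with one dilation replaces the simplicity theorem.

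We use only the following textbook facts; see [G] for the contact ones.

- **(T1)** A compactly supported function $H$ equals $\alpha(Y)$ for a unique contact vector field $Y$, and $Y$ is supported in $\operatorname{supp}H$. We call its flow the flow of $H$.
- **(T2)** A neighbourhood of a closed Legendrian $\Lambda$ can be identified with a neighbourhood of the zero section of $J^1\Lambda$, so that $\Lambda$ is the zero section and $\alpha=du-p\,dq$.
- **(T3)** A closed connected manifold has a smooth function whose critical points all lie in a prescribed non-empty open set. (Move the finitely many critical points of a Morse function there by a diffeomorphism.)
- **(T4)** Near any point of $M$ there are coordinates with $\alpha=du-p\,dq$, and $\mathcal G$ acts transitively on $M$. This is needed only for Theorem B.

## 2. Formal properties

In Sections 2–5 we assume that $X$ has no positive loop.

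A contact flow acts on $X$ from the left, on universal covers by lifting paths. The action preserves the sign of the speed, and hence preserves $\preceq$. In the Legendrian case, a flow supported away from $\Pi x$ fixes $x$, because a constant path lifts to a constant path.

Abbreviate

$$x+t=\phi_tx,\qquad \ell=\ell_+,\qquad S(x,y)=\{t:x\preceq y+t\}.$$

The Reeb flow preserves $\preceq$ and has speed $1$. Therefore

$$
\ell(x+s,y+t)=\ell(x,y)+s-t,\qquad \ell_-(x,y)=-\ell(y,x), \tag{1}
$$

and

$$
x\preceq y+t\quad\text{for every }t>\ell(x,y). \tag{2}
$$

Suppose an isotopy $(x_s)_{0\le s\le T}$ has speed at most $C\in\mathbb R$. Since $\phi_t^*\alpha=\alpha$, the isotopy $s\mapsto x_{T-s}+Cs$ is non-negative. It leads from $x_T$ to $x_0+CT$, so

$$
\ell(x_T,x_0)\le CT. \tag{3}
$$

By compactness, it follows that every $S(x,y)$ is non-empty, and that

$$
\ell(x,y)<0\quad\text{if a negative isotopy leads from }y\text{ to }x. \tag{4}
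$$

If a non-negative isotopy $(x_s)_{0\le s\le1}$ led from $x$ to $x+t$ with $t<0$, then $x_s-st$ would be a positive loop. Hence $S(x,x)=[0,\infty)$ and $\ell(x,x)=0$. Transitivity gives

$$S(x,y)+S(y,z)\subset S(x,z).$$

Taking $z=x$ shows that $S(x,y)$ is bounded below, so $\ell$ is finite. It also shows that $\ell_-\le\ell_+$. For general $z$ the inclusion gives the triangle inequality for $\ell$. Monotonicity in the first variable, and reverse monotonicity in the second, follow from transitivity. Together with (1), this proves **A1–A4** on all four spaces.

A contactomorphism $g$ induces an order isomorphism from a Legendrian isotopy class to its image, and so does any lift to the universal covers. Moreover $g(\phi_t^{g^*\alpha}y)=\phi_t^\alpha(gy)$, on the covers by uniqueness of path lifting. This proves **A5**.

In the group case, right multiplication preserves $\preceq$, so $\ell_\pm(x,y)=c_\pm(xy^{-1})$. Thus A1–A4 give **B1–B4**. Conjugation by $g$ is an order automorphism taking $\phi_t^{g^*\alpha}$ to $\phi_t^\alpha$, which gives **B5**.

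## 3. Proof of the triple intersection lemma

The idea is to push $y$ down away from $x$, and to push it up away from $z$. If there is no triple point, the first result lies strictly below the second.

Suppose that $\Pi x\cap\Pi y\cap\Pi z=\emptyset$. Then the open sets $M\setminus\Pi x$ and $M\setminus\Pi z$ cover the compact set $\Pi y$. Choose

$$
A\in C_c^\infty(M\setminus\Pi x),\qquad B\in C_c^\infty(M\setminus\Pi z),\qquad A+B=1\ \text{ on }\Pi y .
$$

Let $a_s$ and $b_s$ be the flows of $A$ and $B$.

By (2), we have $x-t\preceq y\preceq z+t$ for all $t>0$. For small $t$, the Legendrian $\Pi(x-t)$ misses $\operatorname{supp}A$, and $\Pi(z+t)$ misses $\operatorname{supp}B$. Applying $a_{-s}$ to the first inequality and $b_s$ to the second gives

$$
x-t\preceq a_{-s}y,\qquad b_sy\preceq z+t\qquad\text{for all }s.
$$

Letting $t\to0$ gives $\ell(x,a_{-s}y)\le0$ and $\ell(b_sy,z)\le0$. By the triangle inequality,

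$$
0=\ell(x,z)\le\ell(a_{-s}y,\,b_sy)\qquad\text{for all }s. \tag{5}
$$

The isotopy $r\mapsto b_{-r}a_{-r}y$ has speed $-(A+B)=-1$ at $r=0$. It is therefore negative on some interval $[0,s]$ with $s>0$. Its image under $b_s$ is a negative isotopy from $b_sy$ to $a_{-s}y$. By (4), $\ell(a_{-s}y,b_sy)<0$, which contradicts (5). ∎

## 4. End of the proof of Theorem A

**Spectrality (A7).** Put $t=\ell(x,y)$. The lemma applies to the triple $(x,\,y+t,\,y+t)$ and gives $\Pi x\cap\phi_t\Pi y\neq\emptyset$. The statement for $\ell_-$ follows by exchanging $x$ and $y$ and using duality.

**Non-degeneracy (A6).** By (1), it suffices to show that $\ell(y,z)=\ell(z,y)=0$ implies $\Pi y=\Pi z$. Under this hypothesis the triangle inequality gives

$$
\ell(x,y)=\ell(x,z)\quad\text{for all }x\in X. \tag{6}
$$

Suppose $\Pi y\not\subset\Pi z$. By (T3), there is a function $f$ on $\Pi y$ with no critical point in $\Pi z$. Take a neighbourhood of $\Pi y$ as in (T2). In it the Reeb field is $\partial_u$. Scale $f$ down so that this neighbourhood contains $j^1(sf+c)$ whenever $0\le s\le1$ and $|c|\le\max|f|$.

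Lift the isotopy $(j^1(sf))_{0\le s\le 1}$ to $X$, starting at $y$, and call its endpoint $w$. Its speed is $f$. Applying (3) to this isotopy and to its reverse gives

$$
\min f\le-\ell(y,w)\le\ell(w,y)\le\max f .
$$

Put $c=\ell(w,y)$ and $x=w-c$. Since $|c|\le\max|f|$, we have $\Pi x=j^1(f-c)$. By (1) and (6),

$$\ell(x,y)=\ell(y,z)=\ell(x,z)=0.$$

But $j^1(f-c)$ meets the zero section $\Pi y$ only at critical points of $f$, and none of these lies in $\Pi z$. This contradicts the lemma. Hence $\Pi y\subset\Pi z$, and by symmetry $\Pi y=\Pi z$. ∎

## 5. End of the proof of Theorem B

Let $N=\{\psi\in X:c_+(\psi)=c_-(\psi)=0\}$. By B1, it suffices to show that $\Pi N=\{\mathrm{id}\}$.

**Step 1: $N$ is a normal subgroup.** It is a subgroup by B3, B4 and $c_-\le c_+$. Let $\psi\in N$ and $g\in X$. The flow $g\phi_tg^{-1}$ has speed at most some constant $C$. By (2), $\psi\preceq\phi_t$ for all $t>0$, so (3) gives

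$$c_+(g\psi g^{-1})\le c_+(g\phi_tg^{-1})\le Ct\qquad\text{for all }t>0.$$

Thus $c_+(g\psi g^{-1})\le0$. The same argument for $\psi^{-1}$ gives $c_-(g\psi g^{-1})\ge0$. So $g\psi g^{-1}\in N$.

**Step 2: velocities of paths in $N$.** Let $V$ be the set of initial velocity fields of isotopies that start at $\mathrm{id}$ and stay in $N$. It has three properties.

- (i) $V$ is closed under sums, negatives and push-forward by $\mathcal G$. To see this, take products, inverses and conjugates of isotopies.
- (ii) $Y-\psi_*Y\in V$ for every $\psi\in N$ and every contact vector field $Y$. Indeed, if $h_s$ is the flow of $Y$, this is the initial velocity of $(h_s\psi h_s^{-1})\psi^{-1}\in N$.
- (iii) No $Z\in V$ has $\alpha(Z)>0$ everywhere. Otherwise an isotopy in $N$ with initial velocity $-Z$ would be negative for a short time. By (4), $c_+$ would then be negative at a point of $N$.

**Step 3: a dilation.** Suppose $\psi\in N$ and $\Pi\psi\ne\mathrm{id}$. Choose a Darboux ball $D$ that is disjoint from $\Pi\psi(D)$, with coordinates $(q,p,u)$ centred at $0$ and $\alpha=du-p\,dq$.

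Cut off the Hamiltonian of the contact flow $(e^sq,e^sp,e^{2s}u)$. This gives $\delta\in\mathcal G$, supported in $D$, with $\delta(q,p,u)=(2q,2p,4u)$ on a smaller ball $D'$ about $0$. Let $H\ge0$ be a radial, non-increasing bump function supported in $D'$, with $H(0)=1$. Let $Y$ be its contact vector field.

The field $\psi_*Y$ is supported in $\Pi\psi(D)$, so $\delta_*$ fixes it. By (i) and (ii),

$$
Z:=\delta_*Y-Y=\delta_*(Y-\psi_*Y)-(Y-\psi_*Y)\in V.
$$

This field is supported in $D$, and there

$$
\alpha(Z)=4H(q/2,\,p/2,\,u/4)-H(q,p,u)\ \ge\ 3H(q,p,u).
$$

So $\alpha(Z)$ is non-negative on $M$ and positive near $0$. Since $\mathcal G$ is transitive and $M$ is compact, a finite sum $Z'$ of push-forwards of $Z$ has $\alpha(Z')>0$ everywhere. By (i), $Z'\in V$, which contradicts (iii). ∎

## 6. Proof of Corollary C

We noted (a)⇒(b) in Section 1.

For (b)⇒(c), take $\ell=\ell_+$. On groups this is $c_+(xy^{-1})$, as in the formulation of [AA]. Let $(x_s)$ be a non-negative isotopy from $y$ to $x$, and suppose $\ell_+(x,y)\le0$. Then for every $s$,

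$$0\le\ell_-(x_s,y)\le\ell_+(x_s,y)\le\ell_+(x,y)\le0 .$$

By A6 or B6, which were proved under (b), the path $\Pi x_s$ is constant. Hence $x_s$ is constant and $x=y$.

For (c)⇒(a), let $y\preceq x\preceq y$. Then $\ell(x,y)\le\ell(y,y)=0$, so $x=y$. ∎

## 7. Remarks

**Connectedness.** We used connectedness of the Legendrian only to find $f$ in Section 4. For a disconnected closed Legendrian, such an $f$ exists as long as no component of $\Pi y$ lies in $\Pi z$. So if $X$ has no positive loop, all of Theorem A still holds, except that A6 now concludes that $\Pi x$ and $\phi_t\Pi y$ share a component.

Equality can fail under that hypothesis. In $J^1S^1$, take the union of the zero section and a small Legendrian unknot in $\{p>0\}$. Its class has no positive loop, because the class of the zero section has none [CFP]. The rotation $q\mapsto q-s$ has speed $p\ge0$ on this link, so it gives a non-constant non-negative loop. Both selectors vanish on any pair of points of that loop.

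The example shows that the equivalence (a)⇔(b), quoted in [AA, §2.4], presupposes connectedness. So does the proof of non-degeneracy in [AA, §3.1], which covers the Legendrian by images of one open set under diffeomorphisms isotopic to the identity. Neither that proof nor this one decides whether antisymmetry alone implies A6 for disconnected Legendrians.

**Sources of the ideas.** Section 3 applies the Chernov–Nemirovski device twice, coupled by a partition of unity. Choosing a function with no critical points on a given proper closed set is a classical step; to my recollection it also appears in Chekanov's proof of his dichotomy [Ch]. In Section 5, the displacement argument is an infinitesimal form of the classical commutator trick [E], and summing conjugates goes back to [EP]. The comparison of a bump function with its dilate is used in [AA, §5] for a different purpose.
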